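\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\MM}{\mathcal{M}^{+}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\capp}{\mathrm{cap}_p}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of uniqueness of entire solutions]{A short proof of uniqueness for quasilinear equations with sub-natural growth in $\RR^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Phuc and Verbitsky that the problem
\begin{equation*}
\left\{ \begin{array}{ll}
-{\rm div}\, \cA(x,\nabla u) = \sigma u^q +\mu, \quad u\geq 0  \quad \text{in } \RR^n, \\
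\displaystyle{\liminf_{|x|\rightarrow \infty}}\,  u = 0,
\end{array}
\right.
\end{equation*}
has at most one nontrivial reachable solution. Here $\cA$ is a measurable, strictly monotone, homogeneous vector field of $p$-Laplace type, $0<q<p-1$, and $\sigma,\mu$ are nonnegative Radon measures such that $\mu$ vanishes on sets of zero $p$-capacity.

Besides the basic properties of $\cA$-superharmonic functions, we use only the Wolff potential estimates of Kilpel\"ainen and Mal\'y. Renormalized solutions, existence theorems and intrinsic potentials are not needed. The main step bounds a solution $u$ by a multiple of any other nontrivial solution $v$, by applying the Wolff estimate to the functions $\min\{v,2^{-j}u\}$.
\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of the uniqueness theorem of Phuc and Verbitsky \cite[Theorem 4.4]{PV} for \textit{reachable} solutions of
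\begin{equation}\label{main}
\left\{ \begin{array}{ll}
-{\rm div}\, \cA(x,\nabla u) = \sigma u^q +\mu, \quad u\geq 0  \quad \text{in } \RR^n, \\
\displaystyle{\liminf_{|x|\rightarrow \infty}}\,  u = 0,
\end{array}
\right.
\end{equation}
where $0<q<p-1$, the measures $\sigma,\mu\ge0$ are locally finite, and $\mu$ is absolutely continuous with respect to the $p$-capacity. The model operator is the $p$-Laplacian. Our assumptions on $\cA$, $\sigma$ and $\mu$ are exactly those of \cite{PV}. We show in Theorem \ref{thm-main} that a reachable solution lies below every nontrivial supersolution. On the way we recover uniqueness in the case $\sigma=0$, where $\cA$ need not be homogeneous (Theorem \ref{thm-comp}).

Earlier uniqueness results for \eqref{main} cover bounded solutions when $p=2$ (Brezis and Kamin \cite{BK}) and finite energy solutions for the $p$-Laplacian \cite{CV1,SV}. The proof in \cite{PV} has three parts. The first is a comparison principle, obtained by constructing minimal solutions and identifying them with reachable ones through the theory of renormalized solutions. The second is the bound $u\le Cv$ for two nontrivial solutions. It is taken from Verbitsky's bilateral estimates \cite{V1}, which rest on the intrinsic potentials, weighted norm inequalities and existence theory of \cite{CV2}. The third is a scaling argument that reduces $C$ to $1$.

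We keep the third part, which is of the type introduced by Krasnoselskii \cite{Kr}. Its combination with bilateral estimates is credited to F.~Nazarov in \cite{V2}. We replace the first two parts by direct arguments.

In Sec.~\ref{sec-entire}, the comparison principle is proved with a single test function. A solution with compactly supported datum tends to zero at infinity, so a vertical shift by $\ep$ removes the need for spatial cutoffs, gradient estimates and minimal solutions. The test function is a truncated difference, as is usual for measure data \cite{B6,DMOP}. See \cite[Theorem 3.1]{H1} for a related comparison principle in bounded domains.

In Sec.~\ref{sec-sub}, the bound $u\le Cv$ is proved without estimating either solution in terms of the data. On the set where $u/v\approx2^j$, the Riesz measure of $u$ is at most about $2^{jq}$ times that of $v$. On the same set, the Riesz measure of $v$ agrees with that of $\min\{v,2^{-j}u\}$, so this piece of it has Wolff potential at most a constant times $2^{-j}u$. Since $q<p-1$, the resulting series converges. As far as we know, this argument is new.

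Both steps use the locality of Riesz measures (Lemma \ref{lem-local}). This is a known property, essentially contained in the work of Kilpel\"ainen, Kuusi and Tuhola-Kujanp\"a\"a \cite{KKT}. We include a short proof, so that nothing from the renormalized theory has to be quoted.

Uniqueness for measures that do charge sets of zero capacity was recently established in bounded domains by De Filippis, Kuusi and Mingione \cite{DKM} and by Hara \cite{H2}, and for Hessian equations by Fang and Phuc \cite{FP}. Those theorems address a different difficulty and are not used here. Minima of one solution and a multiple of another also occur in \cite{H2}, where they serve to identify the singular part of the datum.

\section{$\cA$-superharmonic functions and their Riesz measures}\label{sec-prelim}

As in \cite{PV}, let $1<p<n$, and let $\cA\colon\RR^n\times\RR^n\to\RR^n$ be measurable in $x$ and continuous in $\xi$. We assume that, for some $0<\alpha\le\beta<\infty$, a.e.\ $x$, and all $\xi\ne\eta$,
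\begin{equation}\label{structure}
\begin{aligned}
&\cA(x,\xi)\cdot\xi\ge\alpha|\xi|^p,\qquad |\cA(x,\xi)|\le\beta|\xi|^{p-1},\\
&[\cA(x,\xi)-\cA(x,\eta)]\cdot(\xi-\eta)>0 .
\end{aligned}
\end{equation}
In Sec.~\ref{sec-sub} only, we also require
\begin{equation}\label{homog}
\cA(x,t\xi)=t^{p-1}\cA(x,\xi),\qquad t>0 .
\end{equation}

We write $\MM$ for the nonnegative locally finite Borel measures on $\RR^n$, and $\omega\ll\capp$ if $\omega$ vanishes on Borel sets of zero $p$-capacity. A relation between measures holds \textit{on} $E$ if it holds for their restrictions to $E$. Balls $B(x,r)$ are closed.

Let $\cS$ be the class of nonnegative $\cA$-superharmonic functions in $\RR^n$. For $u\in\cS$ and $k=1,2,\dots$, put $u_k=\min\{u,k\}$. The Riesz measure $\omega[u]=-{\rm div}\,\cA(x,\nabla u)\in\MM$ is defined by
$$
\int\varphi\,d\omega[u]=\lim_{k\to\infty}\int\cA(x,\nabla u_k)\cdot\nabla\varphi\,dx,\qquad\varphi\in C_0^\infty(\RR^n).
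$$
In particular, $\omega[u_k]\to\omega[u]$ weakly, that is, against compactly supported continuous functions. Under \eqref{homog}, we have $tu\in\cS$ and $\omega[tu]=t^{p-1}\omega[u]$ for $t>0$.

The following facts are standard; see \cite[Chapters 7, 10, 21]{HKM}, and also \cite{TW,KKT} for operators that are not homogeneous.

\begin{proposition}\label{prop-basic}
Let $u,v\in\cS$.

\noindent{\rm (i)} The function $u$ is lower semicontinuous, $\min\{u,v\}\in\cS$, and $\{u=\infty\}$ has zero $p$-capacity. Either $u\equiv0$ or $u>0$ everywhere.

\noindent{\rm (ii)} We have $u(x)={\rm ess}\liminf_{y\to x}u(y)$ for all $x$. Hence, if $u\le Cv$ a.e.\ for a constant $C>0$, then $u\le Cv$ everywhere.

\noindent{\rm (iii)} If $u$ is bounded, then $u$ is quasicontinuous, $u\in W^{1,p}_{\rm loc}(\RR^n)$, $\omega[u]\ll\capp$, and
\begin{equation}\label{test}
\int\cA(x,\nabla u)\cdot\nabla\varphi\,dx=\int\varphi\,d\omega[u]
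\end{equation}
for all bounded quasicontinuous $\varphi\in W^{1,p}(\RR^n)$ with compact support.
\end{proposition}

The Wolff potential of a measure $\omega\ge0$ is
$$
\W\omega(x)=\int_0^\infty\left(\frac{\omega(B(x,r))}{r^{n-p}}\right)^{\frac1{p-1}}\frac{dr}{r}.
$$
With $s=\min\{1,p-1\}$, it satisfies
\begin{equation}\label{subadd}
\Big(\W\sum_j\omega_j\Big)^s\le\sum_j(\W\omega_j)^s .
\end{equation}
For $p\ge2$ this follows from the subadditivity of $t\mapsto t^{1/(p-1)}$, and for $p<2$ from Minkowski's inequality in $L^{1/(p-1)}(dr/r)$.

We use the estimates of Kilpel\"ainen and Mal\'y in their global form. It follows by applying the local form to $u-\inf u$ on balls whose radii tend to infinity.

\begin{proposition}[\cite{KM1,KM2}; see also \cite{TW,KK}]
There is a constant $K=K(n,p,\alpha,\beta)$ such that, for every $u\in\cS$,
\begin{equation}\label{wolff}
\W\omega[u]\le Ku\qquad\text{and}\qquad u\le\inf_{\RR^n}u+K\,\W\omega[u]\qquad\text{in }\RR^n .
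\end{equation}
\end{proposition}

Part (i) of the next lemma is known from \cite{KKT}, and a reader who accepts it may skip Step 2 of the proof. The covering argument in that step is modeled on the weak type capacitary estimate for Wolff potentials \cite[Proposition 6.3.12]{AH}. Part (ii) is the counterpart of the Bedford--Taylor locality property \cite{BT}. Test functions like the one in Step 1 appear in \cite{H1,H2} and \cite[Lemma 2.1]{FP}.

\begin{lemma}\label{lem-local}
Let $u,v\in\cS$.

\noindent{\rm (i)} We have $\omega[u_k]=\omega[u]$ on $\{u<k\}$, and the measures $\lambda_k=\omega[u_k]|_{\{u\ge k\}}$ converge weakly to $\omega[u]|_{\{u=\infty\}}$.

\noindent{\rm (ii)} We have $\omega[\min\{u,v\}]=\omega[v]$ on $\{v<u\}$.
\end{lemma}

\begin{proof}
Put $z=\min\{u,v\}$.

\textit{Step 1: {\rm (ii)} for bounded $u,v$.} Let $\varphi=\eta\,(u-v)_+$ with $\eta\in C_0^\infty(\RR^n)$. Then $\nabla\varphi=0$ a.e.\ on $\{u\le v\}$, and $\nabla z=\nabla v$ a.e.\ on $\{v<u\}$. By \eqref{test}, $\int\varphi\,d\omega[z]=\int\varphi\,d\omega[v]$. Thus $(u-v)_+\,\omega[z]=(u-v)_+\,\omega[v]$, which is the claim.

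\textit{Step 2: proof of {\rm (i)}.} Write $\omega=\omega[u]$. Step 1, applied to the constant $k$ and to $u_l$, gives $\omega[u_k]=\omega[u_l]$ on $\{u<k\}$ for $l>k$. So the measures $\omega[u_k]|_{\{u<k\}}$ increase to a measure $\omega_0$ that is carried by $\{u<\infty\}$ and equals $\omega[u_k]$ on $\{u<k\}$. Since $\omega[u_k]\to\omega$ weakly, $\omega_0\le\omega$ and $\lambda_k\to\lambda:=\omega-\omega_0$ weakly. It remains to show that $\lambda(\{u<\infty\})=0$. It suffices to prove that $\lambda(F)=0$ for each nonempty compact set $F=B(0,j)\cap\{u\le j\}$.

Let $U_\delta=\{x:{\rm dist}(x,F)<\delta\}$ and $\omega'=\omega|_{U_{2\delta}\setminus F}$. Given $x\in U_\delta$, let $y$ be a nearest point of $F$. Then $B(x,r)\subset U_{2\delta}\setminus F$ for $r<|x-y|$, and $B(x,r)\subset B(y,2r)$ for $r\ge|x-y|$. Hence
$$
\W\omega(x)\le\W\omega'(x)+2^{\frac{n-p}{p-1}}\,\W\omega(y).
$$
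By \eqref{wolff}, $\W\omega(y)\le Kj$, and so $u\le K\,\W\omega'+M$ in $U_\delta$ for some constant $M$.

If $k>2M$ and $x\in U_\delta\cap\{u\ge k\}$, it follows that
$$
\W\omega[u_k](x)\le Kk<2K^2\,\W\omega'(x).
$$
Therefore some ball $B$ centered at $x$ satisfies $\omega[u_k](B)\le(2K^2)^{p-1}\omega'(B)$. By the Besicovitch covering theorem \cite[Theorem 2.7]{Ma}, countably many of these balls cover the bounded set $U_\delta\cap\{u\ge k\}$ with overlap at most $N(n)$. Summing over them, and using that $U_\delta$ is open, we get
$$
\lambda(F)\le\liminf_{k\to\infty}\lambda_k(U_\delta)\le N(n)\,(2K^2)^{p-1}\,\omega(U_{2\delta}\setminus F).
$$
The right-hand side tends to $0$ as $\delta\to0$.

\textit{Step 3: {\rm (ii)} in general.} The sets $\{v_k<u_k\}$ increase to $\{v<u\}$. On $\{v_k<u_k\}$ we have $z=v<k$, so (i) and Step 1 give $\omega[z]=\omega[z_k]=\omega[v_k]=\omega[v]$ there.
\end{proof}

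Lemma \ref{lem-local}(i) and Proposition \ref{prop-basic} show that, for $u\in\cS$,
\begin{equation}\label{diffuse}
\omega[u]\ll\capp\quad\Longleftrightarrow\quad\omega[u](\{u=\infty\})=0 .
\end{equation}

\section{Entire solutions of equations with measure data}\label{sec-entire}

Let $\mu\in\MM$. By a solution of
\begin{equation}\label{basic}
\left\{ \begin{array}{ll}
-{\rm div}\, \cA(x,\nabla u) = \mu, \quad u\geq 0  \quad \text{in } \RR^n, \\
\displaystyle{\liminf_{|x|\rightarrow \infty}}\,  u = 0,
\end{array}
\right.
\end{equation}
we mean a function $u\in\cS$ with $\omega[u]=\mu$ that satisfies the condition at infinity. In particular, $\inf u=0$. The following notion is that of \cite[Definition 3.8]{PV}, where it is adapted from \cite{DM}.

\begin{definition}\label{def-reach}
A solution $u$ of \eqref{basic} is reachable if it is the a.e.\ limit of solutions $u^{(i)}$ of \eqref{basic} with compactly supported data $\mu_i\in\MM$ such that $\mu_i\le\mu$.
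\end{definition}

We first treat functions that tend to zero at infinity.

\begin{lemma}\label{lem-comp}
Let $w,v\in\cS$. Suppose that $\omega[w]\ll\capp$, $\omega[w]\le\omega[v]$, and $w(x)\to0$ as $|x|\to\infty$. Then $w\le v$.
\end{lemma}

\begin{proof}
Fix $\ep>0$ and a ball $B$ outside which $w\le\ep$. Put
$$
\varphi_k=\min\{(w_k-v_k-\ep)_+,\,1\}.
$$
This function vanishes outside $B$ and on $\{v\ge k\}$, and it is admissible in \eqref{test}. Let $\delta_k=\omega[w_k](B\cap\{w\ge k\})$. By Lemma \ref{lem-local}(i) and \eqref{diffuse}, we have $\delta_k\to0$ and
$$
\int\varphi_k\,d\omega[w_k]-\delta_k\le\int\varphi_k\,d\omega[w]\le\int\varphi_k\,d\omega[v]=\int\varphi_k\,d\omega[v_k].
$$
By \eqref{test}, this means that
\begin{equation}\label{energy}
\int e_k\,dx\le\delta_k,\qquad\text{where}\quad e_k=[\cA(x,\nabla w_k)-\cA(x,\nabla v_k)]\cdot\nabla\varphi_k .
\end{equation}
Here $\nabla\varphi_k$ equals $\nabla w_k-\nabla v_k$ a.e.\ on $\{0<\varphi_k<1\}$ and vanishes a.e.\ elsewhere. By \eqref{structure}, $e_k\ge0$, with equality only where $\nabla\varphi_k=0$.

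On $\{w<k\}$, for every $l\ge k$, we have
\begin{equation}\label{stable}
\varphi_l=\min\{(w-v-\ep)_+,\,1\},
\end{equation}
and $w_l=w_k$, $v_l=v_k$ wherever this function is positive. Thus $e_l=e_k$ a.e.\ on $\{w<k\}$, and \eqref{energy} gives $\int_{\{w<k\}}e_k\,dx\le\delta_l$. Letting $l\to\infty$, we find that $\nabla\varphi_k=0$ a.e.\ on $\{w<k\}$.

On $\{w\ge k\}$ we have $\nabla w_k=0$ a.e., so $e_k\ge\alpha|\nabla\varphi_k|^p$ there by \eqref{structure}. Using \eqref{energy} again, we obtain
$$
\alpha\int|\nabla\varphi_k|^p\,dx\le\delta_k\to0 .
$$
By the Poincar\'e inequality, $\varphi_k\to0$ in $L^p(\RR^n)$, and then \eqref{stable} shows that $w\le v+\ep$ a.e. Now let $\ep\to0$ and apply Proposition \ref{prop-basic}(ii).
\end{proof}

The next theorem contains the uniqueness part of \cite[Theorem 3.10]{PV} and \cite[Corollary 3.11]{PV}.

\begin{theorem}\label{thm-comp}
Let $\mu\ll\capp$, and let $u$ be a reachable solution of \eqref{basic}. Then $u\le v$ for every $v\in\cS$ with $\omega[v]\ge\mu$. In particular, $u$ is the minimal solution of \eqref{basic} and the only reachable one.
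\end{theorem}

\begin{proof}
Let $u^{(i)}$ and $\mu_i$ be as in Definition \ref{def-reach}. Since $\mu_i$ has compact support, \eqref{wolff} gives
$$
u^{(i)}(x)\le K\,\W\mu_i(x)=O\big(|x|^{\frac{p-n}{p-1}}\big)\qquad\text{as }|x|\to\infty .
$$
Also $\mu_i\ll\capp$ and $\mu_i\le\omega[v]$. So $u^{(i)}\le v$ by Lemma \ref{lem-comp}. Hence $u\le v$ a.e., and therefore everywhere.
\end{proof}

\section{Equations with a sub-natural growth term}\label{sec-sub}

In this section $\cA$ satisfies \eqref{structure} and \eqref{homog}, and
$$
0<q<p-1,\qquad\theta=\frac q{p-1}\in(0,1).
$$
Let $\sigma,\mu\in\MM$. A function $u\in\cS\cap L^q_{\rm loc}(\RR^n,d\sigma)$ is a \textit{solution} of \eqref{main} if it solves \eqref{basic} with $\sigma u^q+\mu$ in place of $\mu$. As in \cite{PV}, it is \textit{reachable} if it is a reachable solution of that problem. A \textit{supersolution} is a function $v\in\cS$ with $\omega[v]\ge\sigma v^q+\mu$. Solutions and supersolutions are \textit{nontrivial} if they are not identically zero, in which case they are positive everywhere.

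If $u$ is a solution and $v$ is a supersolution, then clearly
\begin{equation}\label{key}
\omega[u]\le t^q\,\omega[v]\quad\text{on }\{u\le tv\},\qquad\text{for every }t\ge1 .
\end{equation}
The following lemma takes the place of the bilateral estimates of \cite{V1}.

\begin{lemma}\label{lem-bound}
Let $u,v\in\cS$ satisfy \eqref{key}. Suppose that $\inf u=0$, $\omega[u](\{u=\infty\})=0$, and $v>0$. Then $u\le Cv$ in $\RR^n$, where $C=C(n,p,q,\alpha,\beta)$.
\end{lemma}

\begin{proof}
Put
$$
E_0=\{u\le2v\},\qquad E_j=\{2^jv<u\le2^{j+1}v\}\quad(j\ge1),
$$
and let $\nu_j=\omega[v]|_{E_j}$. The sets $E_j$ cover $\{u<\infty\}$, which carries $\omega[u]$. So \eqref{key} yields
\begin{equation}\label{split}
\omega[u]\le\sum_{j\ge0}2^{(j+1)q}\,\nu_j .
\end{equation}

For $j\ge1$ we have $v<2^{-j}u$ on $E_j$, and hence $\nu_j\le\omega[\min\{v,2^{-j}u\}]$ by Lemma \ref{lem-local}(ii). For $j=0$ we have $\nu_0\le\omega[v]$. Fix $\gamma=(1+\theta)/2$, so that $\theta<\gamma<1$. At any point where $v<u<\infty$, the first estimate in \eqref{wolff} now gives
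\begin{equation}\label{piece}
\W\nu_j\le K\min\{v,2^{-j}u\}\le K\,2^{-j\gamma}\,u^\gamma v^{1-\gamma},\qquad j\ge0 .
\end{equation}
Combining the second estimate in \eqref{wolff} with \eqref{split}, \eqref{subadd} and \eqref{piece}, we obtain at such a point
$$
u^s\le K^s\sum_{j\ge0}2^{(j+1)\theta s}\,(\W\nu_j)^s\le K^{2s}\,2^{\theta s}\,\big(u^\gamma v^{1-\gamma}\big)^s\sum_{j\ge0}2^{-j(\gamma-\theta)s}.
$$
The last series converges. Dividing by $u^{\gamma s}$, we get $u\le Cv$ on $\{v<u<\infty\}$, and we may take $C\ge1$. Thus $u\le Cv$ a.e., and therefore everywhere.
\end{proof}

We can now prove the theorem of Phuc and Verbitsky.

\begin{theorem}\label{thm-main}
Let $0<q<p-1$, and let $\cA$ satisfy \eqref{structure} and \eqref{homog}. Let $\sigma,\mu\in\MM$ with $\mu\ll\capp$. If $u$ is a reachable solution of \eqref{main} and $v$ is a nontrivial supersolution, then $u\le v$ in $\RR^n$. In particular, \eqref{main} has at most one nontrivial reachable solution.
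\end{theorem}

\begin{proof}
The set $\{u=\infty\}$ is $\sigma$-null because $u\in L^q_{\rm loc}(\RR^n,d\sigma)$, and it is $\mu$-null because it has zero capacity. Hence $\omega[u](\{u=\infty\})=0$, and $\omega[u]\ll\capp$ by \eqref{diffuse}.

By Lemma \ref{lem-bound}, there is a least constant $\Lambda\in[1,\infty)$ such that $u\le\Lambda v$ in $\RR^n$. Then \eqref{key} and \eqref{homog} give
$$
\omega[u]\le\Lambda^q\,\omega[v]=\omega[\Lambda^\theta v]\qquad\text{in }\RR^n ,
$$
so $u\le\Lambda^\theta v$ by Theorem \ref{thm-comp}. Thus $\Lambda\le\Lambda^\theta$, which forces $\Lambda=1$.

If $u$ and $v$ are both nontrivial reachable solutions, this gives $u\le v$ and $v\le u$.
\end{proof}

\begin{remark}
The equation was used only through \eqref{key} and the fact that $\omega[u](\{u=\infty\})=0$. Theorem \ref{thm-main} therefore also holds for right-hand sides $\sigma_1u^{q_1}+\dots+\sigma_Nu^{q_N}+\mu$ with $0<q_m<p-1$: take $q=\max_m q_m$. The existence of solutions to such equations is studied in \cite{HS}.
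\end{remark}

\begin{remark}
Using Lemma \ref{lem-comp} in place of Theorem \ref{thm-comp}, one may replace the reachability of $u$ in Theorem \ref{thm-main} by the condition $\lim_{|x|\to\infty}u=0$; compare \cite[Corollary 4.5(ii)]{PV}. We do not address the question, raised in \cite{PV}, whether every solution of \eqref{basic} with $\mu\ll\capp$ is minimal.
\end{remark}

\begin{thebibliography}{DMOP}

\bibitem[AH]{AH} D. R. Adams and L. I. Hedberg, \textit{Function Spaces and Potential Theory}, Springer, Berlin, 1996.

\bibitem[BT]{BT} E. Bedford and B. A. Taylor, \textit{Fine topology, \v{S}ilov boundary, and $(dd^c)^n$}, J. Funct. Anal. \textbf{72} (1987), 225--251.

\bibitem[B6]{B6} P. B\'enilan, L. Boccardo, T. Gallou\"et, R. Gariepy, M. Pierre, and J. L. V\'azquez, \textit{An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{22} (1995), 241--273.

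\bibitem[BK]{BK} H. Brezis and S. Kamin, \textit{Sublinear elliptic equations in $\RR^n$}, Manuscripta Math. \textbf{74} (1992), 87--106.

\bibitem[CV1]{CV1} D. T. Cao and I. E. Verbitsky, \textit{Finite energy solutions of quasilinear elliptic equations with sub-natural growth terms}, Calc. Var. Partial Differential Equations \textbf{52} (2015), 529--546.

\bibitem[CV2]{CV2} D. T. Cao and I. E. Verbitsky, \textit{Nonlinear elliptic equations and intrinsic potentials of Wolff type}, J. Funct. Anal. \textbf{272} (2017), 112--165.

\bibitem[DM]{DM} G. Dal Maso and A. Malusa, \textit{Some properties of reachable solutions of nonlinear elliptic equations with measure data}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{25} (1997), 375--396.

\bibitem[DMOP]{DMOP} G. Dal Maso, F. Murat, L. Orsina, and A. Prignet, \textit{Renormalized solutions of elliptic equations with general measure data}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{28} (1999), 741--808.

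\bibitem[DKM]{DKM} C. De Filippis, T. Kuusi, and G. Mingione, \textit{SOLA are unique}, arXiv:2612.27173.

\bibitem[FP]{FP} J. Fang and N. C. Phuc, \textit{Uniqueness for the $k$-Hessian equation with measure data}, arXiv:2612.45310.

\bibitem[H1]{H1} T. Hara, \textit{Quasilinear elliptic equations with sub-natural growth terms in bounded domains}, NoDEA Nonlinear Differential Equations Appl. \textbf{28} (2021); arXiv:2005.14377.

\bibitem[H2]{H2} T. Hara, \textit{Uniqueness of renormalized solutions to the $p$-Laplace equation with measure data}, arXiv:2612.27972.

\bibitem[HS]{HS} T. Hara and A. Seesanea, \textit{Existence of minimal solutions to quasilinear elliptic equations with several sub-natural growth terms}, Nonlinear Anal. \textbf{197} (2020), 111847.

\bibitem[HKM]{HKM} J. Heinonen, T. Kilpel\"ainen, and O. Martio, \textit{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Dover, Mineola, NY, 2006.

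\bibitem[KKT]{KKT} T. Kilpel\"ainen, T. Kuusi, and A. Tuhola-Kujanp\"a\"a, \textit{Superharmonic functions are locally renormalized solutions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{28} (2011), 775--795.

\bibitem[KM1]{KM1} T. Kilpel\"ainen and J. Mal\'y, \textit{Degenerate elliptic equations with measure data and nonlinear potentials}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{19} (1992), 591--613.

\bibitem[KM2]{KM2} T. Kilpel\"ainen and J. Mal\'y, \textit{The Wiener test and potential estimates for quasilinear elliptic equations}, Acta Math. \textbf{172} (1994), 137--161.

\bibitem[KK]{KK} R. Korte and T. Kuusi, \textit{A note on the Wolff potential estimate for solutions to elliptic equations involving measures}, Adv. Calc. Var. \textbf{3} (2010), 99--113.

\bibitem[Kr]{Kr} M. A. Krasnoselskii, \textit{Positive Solutions of Operator Equations}, Noordhoff, Groningen, 1964.

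\bibitem[Ma]{Ma} P. Mattila, \textit{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge Univ. Press, Cambridge, 1995.

\bibitem[PV]{PV} N. C. Phuc and I. E. Verbitsky, \textit{Uniqueness of entire solutions to quasilinear equations of $p$-Laplace type}, Math. Eng. \textbf{5} (2023); arXiv:2208.13272.

\bibitem[SV]{SV} A. Seesanea and I. E. Verbitsky, \textit{Finite energy solutions to inhomogeneous nonlinear elliptic equations with sub-natural growth terms}, Adv. Calc. Var. \textbf{13} (2020), 53--74.

\bibitem[TW]{TW} N. S. Trudinger and X.-J. Wang, \textit{On the weak continuity of elliptic operators and applications to potential theory}, Amer. J. Math. \textbf{124} (2002), 369--410.

\bibitem[V1]{V1} I. E. Verbitsky, \textit{Bilateral estimates of solutions to quasilinear elliptic equations with sub-natural growth terms}, arXiv:2101.02368.

\bibitem[V2]{V2} I. E. Verbitsky, \textit{Global pointwise estimates of positive solutions to sublinear equations}, arXiv:2203.02531.

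\end{thebibliography}

\end{document}
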